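\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{noname}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{A Jordan Type Theorem for Involutive Braidings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
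Among the braidings of Hecke type that occur in the Milnor-Moore Theorem for braided bialgebras, only the involutive ones carry Lie brackets. Those with the classical Hilbert series come from twists of algebraic groups. We prove two theorems on twists of an arbitrary complex affine algebraic group $G$. First, the square of the antipode of the twisted function algebra is unipotent, as conjectured by Etingof and Gelaki. Second, if the $R$-matrix has no non-trivial Jordan block with eigenvalue $1$, then the twist is supported on a subgroup whose identity component is a torus. The corresponding connected braided bialgebras are therefore ordinary enveloping algebras, twisted along a virtually abelian group of automorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

In characteristic zero, the Milnor-Moore Theorem \cite{MM} reduces the study of connected cocommutative bialgebras to that of Lie algebras. Ardizzoni, Menini and \c{S}tefan \cite{AMS} examined what becomes of this statement when the flip is replaced by a braiding. They consider a connected braided bialgebra $A$ which is infinitesimally $\lambda$-cocommutative for a regular $\lambda$, and they show that the braiding $\mathfrak c$ of its primitive part is of Hecke type. If $\lambda\neq1$, there is no room for a Lie bracket and $A$ is a symmetric algebra. If $\lambda=1$, then $\mathfrak c$ is involutive and, by a theorem of Kharchenko \cite{Kh}, $A$ is the enveloping algebra of a generalized Lie algebra. To turn this into a description of $A$, one has to know what involutive braidings look like.

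Suppose that the exterior algebra of an involutive braided vector space of dimension $n$ has Hilbert series $(1+t)^n$. Then the braiding is obtained from the flip by a twist of $\GL_n$. So one is led to the twists, or Hopf $2$-cocycles, of an affine algebraic group $G$. Etingof and Gelaki \cite{EG1} showed that, up to a sign, the twisted function algebras $\mathcal O(G)^J$ of proalgebraic groups are exactly the cotriangular Hopf algebras in which $S^2$ has trace $\dim C$ on every finite dimensional subcoalgebra $C$. They found examples with $S^2\neq\Id$, conjectured that $S^2$ is always unipotent, and proved this in special cases by quantization.

Every twist has a support, the smallest closed subgroup from which it is induced \cite{EG1,Ge1}. Formal twists were described by Drinfeld \cite{Dr} in terms of quasi-Frobenius Lie algebras. Actual twists are known for finite groups \cite{Mo} and for unipotent groups \cite{EG2}. Gelaki has recently treated the groups whose identity component is a torus \cite{Ge2} and the connected solvable groups \cite{Ge3}. When $G$ has a semisimple part, the complete results known to us concern small rank. Examples are the work of Ohn \cite{Oh} on $\mathrm{SL}_3$ and, for unitary twists, that of Wassermann \cite{Wa} on $\mathrm{SU}(2)$ and $\mathrm{SU}(3)$. See \cite[Remark 3.6]{EG2} and the introduction of \cite{NY} for the general problem.

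Our main results hold for every complex affine algebraic group $G$ and every twist $J$ of $G$. We prove that
\begin{itemize}
\item the square of the antipode of $\mathcal O(G)^J$ is unipotent (Theorem \ref{te: unipotent}), and
\item the support of $J$ has a torus as its identity component, whenever the $R$-matrix of $J$ has no non-trivial Jordan block with eigenvalue $1$ (Theorem \ref{te: main}).
\end{itemize}
The first statement is the conjecture of \cite{EG1}. The second one applies in particular when the $R$-matrix is diagonalizable, whatever its eigenvalues are, and it shows that all such twists are induced from those classified in \cite{Ge2}. Like Jordan's Theorem on finite linear groups, it produces an abelian subgroup of finite index. Combined with \cite{AMS}, it describes the corresponding braided bialgebras (Corollary \ref{co: MM}).

We do not classify all twists. The hypothesis of the second statement cannot be dropped, as the Jordanian twist of $\mathrm{SL}_2$ is supported on a Borel subgroup. Twists with unipotent Jordan blocks are not covered by it; see Remark \ref{re: open}.

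Both proofs rest on the theorem of Laurent \cite{La} on subvarieties of tori. For the second one we let the class functions of the support act on every representation, by partial traces of the $R$-matrix. This is a form of the Miyashita-Ulbrich action, and the category $\mathcal A$ that we use to handle it is the familiar annular category; compare \cite{BFN}. The trace of the $R$-matrix can then be computed from either tensor factor, as in the symmetry of secondary traces \cite{BN}. We use this symmetry to show that the Weyl density of the support is an average of Haar measures on cosets of subtori, which is impossible unless there are no roots.

\section{Symmetries and fibre functors}

The base field is $\C$. For an affine algebraic group $G$ we denote by $\Rep G$ the category of finite dimensional rational representations and by $K(G)$ its Grothendieck ring. The character of $X\in K(G)$ is $\chi_X$.

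\begin{definition}
A \emph{fibre functor} on $\Rep G$ is an exact, faithful, linear monoidal functor $F$ to vector spaces. It is not required to respect the symmetries. It is \emph{classical} if $\dim F(X)=\dim X$ for all $X$.

We identify $F(X\otimes Y)$ with $F(X)\otimes F(Y)$. Let $\mathfrak c_{X,Y}$ be the image under $F$ of the flip $X\otimes Y\to Y\otimes X$. The \emph{$R$-matrix} of $F$ is the family
\[
R_{X,Y}=\mathrm{flip}\circ\mathfrak c_{X,Y}\in\GL\bigl(F(X)\otimes F(Y)\bigr).
\]
We call $F$ \emph{reduced} if $\ker(R_{X,Y}-\Id)^2=\ker(R_{X,Y}-\Id)$ for all $X$ and $Y$.
\end{definition}

A twist $J$ of $G$ defines a classical fibre functor whose Hopf algebra of matrix coefficients is $\mathcal O(G)^J$. We will work with the functors. The axioms of a symmetry give
\begin{gather}
R_{Z\otimes Z',X}=R_{13}R_{23},\qquad R_{Z,X\otimes X'}=R_{13}R_{12},\label{ec: hexagon}\\
(R_{X,Z})_{21}=R_{Z,X}^{-1}=(R_{Z^*,X})^{t_1},\label{ec: inverse}
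\end{gather}
where $t_1$ is the transposition in the first factor.

\begin{noname}\label{nn: pivot}
Let $u_X$ be the composite $F(X)\to F(X^{**})\simeq F(X)^{**}=F(X)$, in which the first map comes from the canonical isomorphism $X\to X^{**}$. Then $u$ is a monoidal natural automorphism of $F$, the \emph{pivot}, and
\begin{equation}\label{ec: trace u}
\tr u_X=\dim X.
\end{equation}
The square of the antipode acts on the matrix coefficients of $F(X)$ as conjugation by $u_X^{\pm1}$, the sign depending on conventions.
\end{noname}

\begin{noname}\label{nn: symmetry}
A \emph{symmetry} is a braided vector space $(V,\mathfrak c)$ with $\mathfrak c^2=\Id$. Let $\bigwedge^k(V,\mathfrak c)$ be the subspace of $V^{\otimes k}$ on which every $\mathfrak c_i$ acts as $-\Id$. We say that the symmetry is \emph{of classical type} if, for some $n$,
\[
\dim\textstyle\bigwedge^k(V,\mathfrak c)=\binom nk\qquad\text{for all }k.
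\]
By \cite{Gu,Ha} such a symmetry is rigid, and there is a fibre functor on $\Rep\GL_n$ which sends $\C^n$ to $V$ and the flip to $\mathfrak c$. This functor is classical, since the exterior powers and the inverse of the determinant generate $K(\GL_n)$. We call the symmetry \emph{reduced} if the functor is.
\end{noname}

We will use the following two results. A \emph{torsion coset} in a diagonalizable group is a translate of a subtorus by a point of finite order.

\begin{theorem}[Laurent, \cite{La}]\label{te: Laurent}
Let $Y$ be a closed subvariety of a diagonalizable algebraic group $D$.

a) If $Y$ is irreducible and the torsion points of $D$ in $Y$ are Zariski dense in $Y$, then $Y$ is a torsion coset.

b) If $\Gamma\subseteq D$ is a finitely generated subgroup, then $Y\cap\Gamma$ is a finite union of cosets of subgroups of $\Gamma$.
\end{theorem}

\begin{theorem}[Frobenius; see \cite{Ta,BR}]\label{te: Frobenius}
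A linear form $L$ on a commutative $\C$-algebra, possibly without unit, is a sum of at most $d$ algebra homomorphisms to $\C$ if and only if
\begin{equation}\label{ec: Frobenius}
\sum_{\sigma\in S_{d+1}}\operatorname{sgn}(\sigma)\prod_{\text{cycles }\gamma\text{ of }\sigma}L\Bigl(\prod_{i\in\gamma}f_i\Bigr)=0\qquad\text{for all }f_0,\dots,f_d.
\end{equation}
\end{theorem}

The references treat unital algebras with $L(1)=d$. The general case follows by adjoining a unit and setting $L(1)=d$, which preserves (\ref{ec: Frobenius}).

\section{The square of the antipode}

In this section we prove the conjecture of Etingof and Gelaki. We start with a lemma on gradings.

\begin{lemma}\label{le: line}
Let $F$ be a classical fibre functor on $\Rep\GL_n$, with a natural $\Z$-grading that is compatible with tensor products. Let $V=\C^n$ and let $d$ be the largest degree occurring in $F(V)$. Then $F(\bigwedge^kV)_{kd}$ is one dimensional for some $k\geq1$.
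\end{lemma}

\begin{proof}
Set $a_j=\dim F(\bigwedge^jV)_{jd}$ and $b_j=\dim F(S^jV)_{jd}$. No degree larger than $jd$ occurs in $F(V)^{\otimes j}$. Hence the relations $\sum_j(-1)^j[\bigwedge^jV][S^{m-j}V]=0$, for $m>0$, give
\[
p(z)\sum_jb_jz^j=1,\qquad\text{where}\quad p(z)=\sum_j(-1)^ja_jz^j.
\]
As $b_j\leq\dim S^jV$ grows polynomially, the polynomial $p$ has no zero with $|z|<1$. Since $p(0)=1$, its leading coefficient has absolute value at most $1$. Finally $p$ is not constant, because $a_1\geq1$.
\end{proof}

\begin{theorem}\label{te: unipotent}
The pivot of a classical fibre functor on $\Rep G$ is unipotent. Hence $S^2$ is unipotent on every finite dimensional subcoalgebra of $\mathcal O(G)^J$, for every twist $J$.
\end{theorem}

\begin{proof}
Let $V\in\Rep G$. Composing $F$ with the restriction along $G\to\GL(V)$ does not change $u_V$. So we may assume that $G=\GL_n$ and $V=\C^n$.

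Let $\Gamma\subseteq\C^\times$ be generated by the eigenvalues of $u_V$. The eigenvalues of every $u_X$ lie in $\Gamma$, and the generalized eigenspaces $F(X)_\gamma$ define a ring homomorphism
\[
\ch:K(\GL_n)\to\Z[\Gamma],\qquad\ch X=\sum_\gamma\dim F(X)_\gamma\,[\gamma].
\]
Let $D=\Hom(\Gamma,\C^\times)$ and let $T$ be the diagonal torus of $\GL_n$. Then $\ch$ defines a morphism $\pi:D\to T/S_n$ such that $x(\ch X)=\chi_X(\pi(x))$. If $\iota\in D$ is the inclusion of $\Gamma$, then $\pi(\iota)=1$ by (\ref{ec: trace u}).

We claim that $\pi$ takes torsion points to classes of torsion points. Let $x$ be torsion and let $t_1,\dots,t_n$ be the eigenvalues of $\pi(x)$. Their elementary symmetric functions $x(\ch\bigwedge^kV)$ are algebraic integers, so the $t_i$ are non-zero algebraic integers. Their complete symmetric functions satisfy $|x(\ch S^kV)|\leq\dim S^kV$. Thus $\prod_i(1-t_iz)^{-1}$ converges for $|z|<1$, that is $|t_i|\leq1$. The same applies to the Galois conjugates of $x$. By Kronecker's Theorem the $t_i$ are roots of unity.

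Let $Y=\{(x,t)\in D\times T\mid\pi(x)=[t]\}$. The map $Y\to D$ is finite and flat, being a base change of $T\to T/S_n$. So every irreducible component of $Y$ maps onto a component of $D$, and by the claim it has a dense set of torsion points. By Theorem \ref{te: Laurent}, the point $(\iota,1)$ lies on a torsion coset $\zeta S\subseteq Y$. Then $(\iota^m,1)\in S$ for some $m\geq1$. If a character $(\gamma,a)\in\Gamma\times\Z^n$ of $D\times T$ is trivial on $S$, it follows that $\gamma^m=1$. Hence $S\supseteq D^\circ\times\{1\}$, and
\begin{equation}\label{ec: constant}
\pi(\iota D^\circ)=\{1\}.
\end{equation}

Suppose that $\Gamma$ is infinite, and choose a non-zero homomorphism $h:\Gamma\to\Z$. Grade $F$ by giving $F(X)_\gamma$ the degree $h(\gamma)$. Replacing $h$ by $-h$ if necessary, we may assume that the largest degree $d$ in $F(V)$ is positive. Applying (\ref{ec: constant}) to the characters $\gamma\mapsto\gamma z^{h(\gamma)}$, we get
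\[
\sum_i\tr\bigl(u|F(X)_i\bigr)z^i=\dim X\qquad\text{for all }z\in\C^\times.
\]
So $u$ has trace zero on $F(X)_i$ whenever $i\neq0$. This contradicts Lemma \ref{le: line}, since $u$ is invertible.

Therefore the eigenvalues of $u_V$ are roots of unity. There are $n$ of them and their sum is $n$, so they are all equal to $1$. The last assertion follows from \ref{nn: pivot}.
\end{proof}

\section{The support and the trace operators}

Let $F$ be a classical fibre functor on $\Rep G$. A vector $x\in F(X)$ will be called \emph{invariant} if $R_{Z,X}(z\otimes x)=z\otimes x$ for all $Z$ and all $z\in F(Z)$. By naturality, the vectors of $F(X^G)$ are invariant.

For $Z\in\Rep G$ and a linear form $\psi$ on $\End F(Z)$, the operators $(\psi\otimes\Id)(R_{Z,X})$ form a natural endomorphism of $F$. Let $\mathcal U$ be the span of these endomorphisms. By (\ref{ec: hexagon}) and (\ref{ec: inverse}) it is a Hopf algebra, and the invariant vectors are those on which it acts by the counit.

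The next proposition is known \cite{EG1,Ge1}. We include the argument in the form that we need.

\begin{proposition}\label{pr: support}
There are a closed subgroup $H\subseteq G$ and a classical fibre functor $F_H$ on $\Rep H$ such that $F\simeq F_H\circ\mathrm{Res}^G_H$ and $F_H$ identifies $\Rep H$ with the category of $\mathcal U$-modules that are subquotients of the $F(X)$. The invariant vectors of $F_H(X)$ are those of $F_H(X^H)$. If $F$ is reduced, so is $F_H$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be that category of subquotients. It is closed under tensor products and duals. By (\ref{ec: inverse}), both tensor legs of $R_{Z,X}$ act through $\mathcal U$. Hence $R$ passes to subquotients and commutes with $\mathcal U$-linear maps in each variable. So $\mathcal D$ is a symmetric tensor category, and $F$ lifts to a symmetric tensor functor $\Rep G\to\mathcal D$.

The categorical dimension of $M\in\mathcal D$ is the trace of the pivot on $M$. By Theorem \ref{te: unipotent} it equals $\dim M$. Deligne's criterion \cite[Th\'eor\`eme 7.1]{De} says that a symmetric tensor category in characteristic zero is Tannakian if all dimensions are non-negative integers. So $\mathcal D\simeq\Rep H$ for some $H$, and $\Rep G\to\mathcal D$ is restriction along a homomorphism $H\to G$. This is a closed embedding, since every object of $\mathcal D$ is a subquotient of an object in the image \cite[Proposition 2.21]{DM}.

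Take for $F_H$ the forgetful functor of $\mathcal D$. An invariant vector spans a trivial $\mathcal U$-module, so it lies in $F_H(X^H)$. Finally, the $R$-matrices of $F_H$ are subquotients of those of $F$.
\end{proof}

The subgroup $H$ is the \emph{support} of $F$.

\begin{definition}
For $Z\in\Rep G$, the \emph{trace operator} $t_Z$ is the natural endomorphism of $F$ given on $F(X)$ by the partial trace of $R_{Z,X}$ over $F(Z)$.
\end{definition}

Naturality and (\ref{ec: hexagon}) show that $Z\mapsto t_Z$ is a ring homomorphism on $K(G)$. In particular the trace operators commute. We denote by $F(X)_e$ the largest subspace of $F(X)$ on which all the operators $t_Z-\dim Z$ are nilpotent. The functor $X\mapsto F(X)_e$ is exact.

\begin{noname}
Let $\mathcal A$ be the category with the same objects as $\Rep G$, in which $\mathcal A(X,Y)$ consists of the regular maps $a:G\to\Hom(X,Y)$ such that $a(hgh^{-1})=h\,a(g)\,h^{-1}$. Composition is pointwise, and the morphisms of $\Rep G$ are the constant maps.
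\end{noname}

\begin{proposition}\label{pr: annular}
If $G$ is reductive, then $F$ extends to a linear functor on $\mathcal A$. The extension sends $\chi_Z\Id_X$ to $t_Z$, and it sends the endomorphism $g\mapsto g_Z\otimes\Id_X$ of $Z\otimes X$ to $R_{Z,X}$.
\end{proposition}

\begin{proof}
For a linear map $\varphi:Z\otimes X\to Y\otimes Z$, let $\mathrm{Tr}_Z\varphi:X\to Y$ be obtained by contracting the two copies of $Z$. If $\varphi$ is $G$-linear, set
\[
\varphi^\natural(g)=\mathrm{Tr}_Z\bigl((\Id_Y\otimes g_Z)\varphi\bigr).
\]
By the Peter-Weyl Theorem, $\varphi\mapsto\varphi^\natural$ is an isomorphism from $\bigoplus_Z\Hom_G(Z\otimes X,Y\otimes Z)$ onto $\mathcal A(X,Y)$, where $Z$ runs over the simple modules. Define
\[
F(\varphi^\natural)=\mathrm{Tr}_{F(Z)}F(\varphi).
\]
Both sides are additive in $Z$, so this formula holds for arbitrary $Z$.

Let $\psi:Z'\otimes Y\to Y'\otimes Z'$ be another $G$-linear map. Then $\psi^\natural\varphi^\natural=\omega^\natural$, where $\omega=(\psi\otimes\Id_Z)(\Id_{Z'}\otimes\varphi)$ and the contraction is over $Z'\otimes Z$. The contraction of $F(\omega)$ over $F(Z')\otimes F(Z)$ is $F(\psi^\natural)F(\varphi^\natural)$. So $F$ is a functor on $\mathcal A$.

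If $\varphi$ is the flip $Z\otimes X\to X\otimes Z$, then $\varphi^\natural=\chi_Z\Id_X$ and $F(\varphi^\natural)=t_Z$. If $\varphi=\Id_Z\otimes\mathrm{flip}:Z\otimes(Z\otimes X)\to(Z\otimes X)\otimes Z$, then $\varphi^\natural(g)=g_Z\otimes\Id_X$ and $F(\varphi^\natural)=R_{Z,X}$.
\end{proof}

\begin{proposition}\label{pr: reductive}
Let $G$ be arbitrary and let $F$ be reduced. Then $F(X)_e$ is the space of invariant vectors of $F(X)$. The support $H$ of $F$ is reductive, and $F_H(X)_e=F_H(X^H)$ for all $X\in\Rep H$.
\end{proposition}

\begin{proof}
Let $Z,Y\in\Rep G$ and $n=\dim Z$. We apply Proposition \ref{pr: annular} to the functor induced by $F$ on the representations of $\GL(Z)\times\GL(Y)$. It shows that $R_{Z,Y}$ commutes with the operators $t_{\bigwedge^kZ}$ on $F(Z\otimes Y)$. By the Cayley-Hamilton Theorem it also shows that
\[
\sum_k(-1)^k\,t_{\bigwedge^kZ}\,R_{Z,Y}^{\,n-k}=0.
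\]
Hence $R_{Z,Y}$ is unipotent on the subspace where all $t_{\bigwedge^kZ}-\binom nk$ are nilpotent. Since $F$ is reduced, it is the identity there. In particular $R_{Z,Y}$ fixes $F(Z\otimes Y)_e$ pointwise.

Let $x\in F(X)_e$, and let $\eta\in F(Z)\otimes F(Z^*)$ be the image of the coevaluation. As the trace operators are natural, $\eta\otimes x$ lies in $F(Z\otimes Z^*\otimes X)_e$. Taking $Y=Z^*\otimes X$ and using (\ref{ec: hexagon}), we get
\[
R_{13}R_{12}(\eta\otimes x)=\eta\otimes x.
\]
For the trivial module $X=\C$ we have $F(X)_e=F(X)$, so that $R_{12}\eta=\eta$. Therefore $R_{13}(\eta\otimes x)=\eta\otimes x$. The tensor $\eta$ is non-degenerate, so $x$ is invariant. Conversely, $t_Z$ acts on an invariant vector as $\dim F(Z)=\dim Z$.

Applying this to $F_H$, we get $F_H(X)_e=F_H(X^H)$ from Proposition \ref{pr: support}. The left hand side is exact in $X$, and $F_H$ is exact and faithful. So $X\mapsto X^H$ is exact, which means that $H$ is reductive.
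\end{proof}

\section{Regular conjugacy classes}

In this section $H$ is a reductive group, not necessarily connected, and $F$ is any classical fibre functor on $\Rep H$. Our aim is to show that $F(X)_e$ is larger than $F(X^H)$ for some $X$, unless $H^\circ$ is a torus.

\begin{noname}
The points of the spectrum of $\C\otimes K(H)=\mathcal O(H)^H$ are the semisimple conjugacy classes $C$ of $H$. So the trace operators give a decomposition $F(X)=\bigoplus_CF(X)_C$, where $t_Z-\chi_Z(C)$ is nilpotent on $F(X)_C$. Let $m_C:K(H)\to\Z$ be the additive map given by $m_C(X)=\dim F(X)_C$. By (\ref{ec: inverse}) we have $\tr R_{Z,X}=\tr R_{X^*,Z}$, that is
\begin{equation}\label{ec: symmetry}
\sum_Cm_C(X)\,\chi_Z(C)=\sum_Cm_C(Z)\,\chi_X(C^{-1}),\qquad X,Z\in K(H).
\end{equation}
\end{noname}

\begin{noname}
Let $T$ be a maximal torus of $H^\circ$, of dimension $r$, with character lattice $\Lambda$ and maximal compact subgroup $T_c$. We write $e^b$ for the element of $\Z[\Lambda]$ given by $b\in\Lambda$, and $t^b$ for its value at $t\in T$. Set
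\[
W=N_H(T)/T,\qquad W^\circ=N_{H^\circ}(T)/T,\qquad p=[W:W^\circ]=[H:H^\circ].
\]
We identify $K(H^\circ)$ with $\Z[\Lambda]^{W^\circ}$, and the semisimple classes of $H$ contained in $H^\circ$ with the points of $T/W$. For $f\in K(H^\circ)$, the character of the induced element $\Ind f\in K(H)$ vanishes outside $H^\circ$, and on $T$ it equals $\sum_{w\in W/W^\circ}wf$.

Choose $\lambda\in\Lambda$ whose stabilizer in $W$ acts trivially on $\Lambda$, and put
\[
\delta=\prod_{\mu\neq\mu'\in W\lambda}(1-e^{\mu-\mu'}).
\]
This is a non-zero element of $\Z[\Lambda]^W$, and $\delta\geq0$ on $T_c$. We call $t\in T$, and its class, \emph{regular} if $\delta(t)\neq0$. An element of $W$ that fixes a regular $t$ fixes $\lambda$, so it acts trivially on $T$. Hence no root is trivial on $t$, and the centralizer $H^t$ satisfies $(H^t)^\circ=H^t\cap H^\circ=T$.
\end{noname}

\begin{lemma}\label{le: positive}
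Let $C$ be a regular class. If $f\in\Z[\Lambda]^{W^\circ}$ has non-negative coefficients, then $m_C(\Ind f)\geq0$.
\end{lemma}

\begin{proof}
Let $t\in C\cap T$, and let $X$ be the direct sum of the simple modules that occur in the virtual module $\Ind f$. By Proposition \ref{pr: annular}, $F(X)_C$ is a module over $B=\mathcal A(X,X)$. Since $H$ is reductive and $C\simeq H/H^t$ is closed, evaluation at $t$ is a surjection $B\to\End_{H^t}(X)$. Let $N$ be its kernel, and let $\mathfrak m$ be the maximal ideal of $\mathcal O(H)^H$ given by $C$.

The group $H^t$ has no non-trivial unipotent elements, so the zero set of $\mathfrak m$ in $H$ is $C$. By the Nullstellensatz and reductivity, a power of $N$ lies in $\mathfrak mB$. Hence $N$ acts nilpotently on $F(X)_C$. The composition factors of this module are therefore of the form $\Hom_{H^t}(M,X)$, with $M$ a simple $H^t$-module. Applying the idempotents of $\End_H(X)$, we find integers $n_M\geq0$ such that
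\[
m_C(\Ind f)=\sum_Mn_M\dim\Hom_{H^t}(M,\Ind f).
\]
As $H^t\cap H^\circ=T$, Mackey's formula shows that $\dim\Hom_{H^t}(M,\Ind f)$ is a sum of terms $\dim\Hom_T(M,wf)$ with $w\in W$. These are non-negative.
\end{proof}

For $b\in\Lambda$ let $o_b=\sum_{w\in W^\circ}e^{wb}$. We consider the finitely supported measure
\[
\nu_b=\sum_{C\text{ regular}}m_C(\Ind o_b)\,[C]
\]
on $T/W$. By Lemma \ref{le: positive} its coefficients are non-negative integers. Let $d(b)$ be its total mass, and fix a $W$-invariant Euclidean norm on $\Lambda$.

\begin{lemma}\label{le: average}
There is a constant $\kappa$ such that the average of $d(b)$ over the ball $|b|\leq N$ is at most $\kappa$ for all large $N$.
\end{lemma}

\begin{proof}
Let $Y=\C\oplus Y_0\oplus Y_0^*$, where $Y_0$ is a faithful representation of $H^\circ$. The weights of $Y$ define a symmetric aperiodic random walk on $\Lambda$. By the local limit theorem \cite[\S7]{Sp} there is $c>0$ such that, for large $N$, the element
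\[
[Y^{\otimes N^2}]-cN^{-r}(\dim Y)^{N^2}\sum_{|b|\leq N}o_b
\]
has non-negative coefficients. We may take $c$ rational. Apply Lemma \ref{le: positive} to a multiple of this element, and sum over the regular classes. Since $\sum_Cm_C(\Ind Y^{\otimes N^2})=p(\dim Y)^{N^2}$, we obtain $\sum_{|b|\leq N}d(b)\leq pc^{-1}N^r$.
\end{proof}

Let $\mathfrak d=\delta\,\Z[\Lambda]^W$. If $f=\sum_in_i[V_i]$ with distinct simple $H^\circ$-modules $V_i$, we set $\|f\|=\sum_i|n_i|\dim V_i$.

\begin{lemma}\label{le: dual}
For $f\in\mathfrak d$ and $b\in\Lambda$ we have
\[
\int f\,d\nu_b=\sum_{s\in T}c_f(s)\,s^b,\qquad\text{where}\quad c_f(s)=p^{-1}\,|\mathrm{Stab}_W(s)|\;m_{[s^{-1}]}(\Ind f).
\]
Moreover $\sum_s|c_f(s)|\leq|W|\,\|f\|$.
\end{lemma}

\begin{proof}
Take $Z=\Ind f$ and $X=\Ind o_b$ in (\ref{ec: symmetry}). The character of $Z$ is $pf$ on $T$, and it vanishes on all semisimple classes that are not regular classes in $H^\circ$. So the left hand side is $p\int f\,d\nu_b$. The character of $X$ is $\sum_{w\in W}e^{wb}$ on $T$ and zero outside $H^\circ$. So the right hand side is $p\sum_sc_f(s)s^b$. The estimate follows from $\sum_C|m_C(\Ind f)|\leq p\|f\|$.
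\end{proof}

\begin{noname}
We now replace the character $s\mapsto s^b$ by an arbitrary one. Let $\Sigma\subseteq T$ be the countable group generated by the supports of all $c_f$, and let $D=\Hom(\Sigma,\C^\times)$. For $x\in D$ set
\[
L_x(f)=\sum_sc_f(s)\,x(s),
\]
and extend $L_x$ linearly to the algebra $\C\mathfrak d=\delta\,\C[\Lambda]^W$. The non-zero homomorphisms $\C\mathfrak d\to\C$ are the evaluations at regular classes. Indeed, such a homomorphism $\varphi$ has $\varphi(\delta)\neq0$, because $(\delta g)^2=\delta\cdot\delta g^2$, and it extends to $\C[\Lambda]^W$ by $g\mapsto\varphi(\delta g)/\varphi(\delta)$.

We say that $x$ has \emph{degree at most $d$} if $L_x$ is a sum of at most $d$ evaluations at regular classes. By Lemma \ref{le: dual}, the character $x_b(s)=s^b$ has degree at most $d(b)$.

Let $\Pi=\Hom(\Sigma_{\mathrm{tors}},\C^\times)$, a profinite group, with its Haar probability measure. For $y\in\Pi$ let $D_y$ be the set of those $x\in D$ that extend $y$. If $\Sigma'\subseteq\Sigma$ is finitely generated, then $D'=\Hom(\Sigma',\C^\times)$ is a diagonalizable algebraic group, and restriction maps $D_y$ into a component $D'_y$ of $D'$. Characters with values in a divisible group can always be extended. Hence $D_y\to D'_y$ is surjective, and it remains so for unitary characters and for characters with values in the roots of unity.
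\end{noname}

\begin{lemma}\label{le: almost all}
For almost every $y\in\Pi$ there is $d$ such that all $x\in D_y$ have degree at most $d$.
\end{lemma}

\begin{proof}
Fix $d$. For $f_0,\dots,f_d\in\mathfrak d$, the left hand side of (\ref{ec: Frobenius}) with $L=L_x$ is the value at $x$ of an element of $\mathbb Q[\Sigma]$. Consider finitely many such elements. They lie in $\mathbb Q[\Sigma']$ for some finitely generated $\Sigma'$, so they are regular functions on $D'$. Call a component of $D'$ good if they all vanish identically on it.

The map $\Lambda\to D'$, $b\mapsto x_b$, has Zariski dense image, since $s^b=1$ for all $b$ forces $s=1$. So $\Lambda$ is equidistributed among the components of $D'$. On a component that is not good, the common zero set of our functions has smaller dimension than $D'$. By Theorem \ref{te: Laurent}b), the $b$ with $x_b$ in that zero set form a finite union of cosets of subgroups of infinite index in $\Lambda$. They have density zero.

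On the other hand, our functions vanish at $x_b$ whenever $d(b)\leq d$. By Lemma \ref{le: average} these $b$ have lower density at least $1-\kappa/d$. So the proportion of good components is at least $1-\kappa/d$.

There are countably many tuples $(f_0,\dots,f_d)$. Hence the $y$ for which (\ref{ec: Frobenius}) holds identically on $D_y$ form a decreasing intersection of open and closed sets of measure at least $1-\kappa/d$. We conclude by Theorem \ref{te: Frobenius}, letting $d$ tend to infinity.
\end{proof}

\begin{lemma}\label{le: torsion}
Let $x\in D$ take its values in the roots of unity, and suppose that $L_x$ is the sum of the evaluations at the regular classes $[t_1],\dots,[t_k]$. Then the $t_i$ have finite order.
\end{lemma}

\begin{proof}
We first show that $t_i\in T_c$. Choose $g\in\C[\Lambda]^W$ which vanishes at all the classes $[t_j]\neq[t_i]$ but not at $[t_i]$. For $a\in\Lambda$ and $m\geq1$ let $f_m=\delta g\sum_{w\in W}e^{mwa}$. By the character and dimension formulas of Weyl and the estimate in Lemma \ref{le: dual}, $|L_x(f_m)|$ is bounded by a polynomial in $m$. But $L_x(f_m)$ is a fixed non-zero multiple of $\sum_w(t_i^{wa})^m$. Hence $|t_i^a|\leq1$. Since $a$ is arbitrary, $t_i\in T_c$.

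Next let $f\in\mathfrak d$. For all $m\geq1$ the number
\[
p\sum_if(t_i)^m=p\,L_x(f^m)
\]
is an algebraic integer. By Newton's identities the $f(t_i)$ are algebraic. At each finite place their power sums are bounded, so the series $\sum_m\sum_if(t_i)^mz^m$ has no pole in the open unit disc. Thus the $f(t_i)$ are algebraic integers.

We apply this to $f=\delta g^m$, for $g\in\Z[\Lambda]^W$ and all $m$. As $\delta(t_i)\neq0$, it follows that $g(t_i)$ is an algebraic integer. Since $\Z[\Lambda]$ is integral over $\Z[\Lambda]^W$, all the numbers $t_i^a$ are algebraic integers.

The coefficients $c_f(s)$ are rational. So, for a Galois automorphism $\sigma$, the form $L_{\sigma x}$ is the sum of the evaluations at the $[\sigma t_i]$. By the first part $\sigma t_i\in T_c$. Kronecker's Theorem completes the proof.
\end{proof}

Let $D_c$ be the compact group of unitary characters in $D$. Each coset $D_c\cap D_y$ carries a Haar probability measure. By a \emph{coset measure} on $T_c/W$ we mean the image of the Haar probability measure on the compact part of a torsion coset in $T$.

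\begin{lemma}\label{le: coset}
Let $y\in\Pi$ be as in Lemma \ref{le: almost all}. There is a finite sum $\mu_y$ of coset measures such that
\[
\int_{D_c\cap D_y}L_x(f)\,dx=\int f\,d\mu_y\qquad\text{for all }f\in\C\mathfrak d.
\]
\end{lemma}

\begin{proof}
Let $g_0=1,g_1,\dots,g_l$ generate $\C[\Lambda]^W$. The map $j=(\delta g_0,\dots,\delta g_l)$ embeds the regular part of $T/W$ as a closed subvariety of $\C^\times\times\C^l$. For $x\in D_y$, write $L_x$ as the sum of the evaluations at regular classes $C_1,C_2,\dots$. Complete the list $j(C_1),j(C_2),\dots$ by zeros to a point of $\mathrm{Sym}^d\,\C^{l+1}$.

The power sums of this point are the values of $L_x$ at the non-constant monomials in the $\delta g_i$. Finitely many power sums generate the coordinate ring of the symmetric product. So, for some finitely generated $\Sigma'$, the point depends only on $x'=x|_{\Sigma'}$, and it defines a morphism $D'_y\to\mathrm{Sym}^d\,\C^{l+1}$.

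Consider this morphism at the generic point of $D'_y$. Over an algebraic closure of the function field, its non-zero entries lift to points $t_1,\dots,t_k$ of $T$. Taking the Zariski closure, we get an irreducible variety $Y\subseteq D'_y\times T^k$, which is dominant and generically finite over $D'_y$. There is a dense open subset $Y_0\subseteq Y$ such that, at each point $(x',t_1,\dots,t_k)\in Y_0$, the $t_i$ are regular and
\begin{equation}\label{ec: sum}
L_x(f)=\sum_if(t_i)\qquad\text{for every }x\in D_y\text{ extending }x'.
\end{equation}

The points of $Y_0$ lying over torsion points of $D'_y$ are dense in $Y$. By Lemma \ref{le: torsion} they are torsion points. So $Y$ is a torsion coset, by Theorem \ref{te: Laurent}a). Its compact part is a finite covering of the compact part of $D'_y$, and it meets $Y\setminus Y_0$ in a set of measure zero. Integrating (\ref{ec: sum}) over it, we get the assertion, with one coset measure for each of the $k$ projections $Y\to T$.
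\end{proof}

\begin{theorem}\label{te: density}
Let $F$ be a classical fibre functor on the representations of a reductive group $H$. If $\dim F(X)_e=\dim X^H$ for all $X$, then $H^\circ$ is a torus.
\end{theorem}

\begin{proof}
Let $dt$ be the Haar probability measure of $T_c$, or its image in $T_c/W$. Let $\delta_0=\prod_\alpha(1-e^\alpha)$, the product being over all roots of $H^\circ$. For $f\in\mathfrak d$, the hypothesis and the integration formula of Weyl give
\[
c_f(1)=|W^\circ|\dim(\Ind f)^H=\int f\delta_0\,dt.
\]
By orthogonality of characters, $c_f(1)$ is also the integral of $L_x(f)$ over $D_c$. Lemmas \ref{le: almost all} and \ref{le: coset} now yield
\[
\int g\,\delta\delta_0\,dt=\int_\Pi\Bigl(\int g\,\delta\,d\mu_y\Bigr)dy\qquad\text{for all }g\in\C[\Lambda]^W.
\]
The measures $\delta\mu_y$ are positive, and their masses are bounded by $\sum_s|c_\delta(s)|$. By Lemma \ref{le: coset} the inner integral depends continuously on $y$. Since $\C[\Lambda]^W$ is dense in the continuous functions on $T_c/W$, we get an equality of measures
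\begin{equation}\label{ec: measures}
\delta\delta_0\,dt=\int_\Pi\delta\mu_y\,dy.
\end{equation}

There are only countably many torsion cosets of dimension less than $r$, so their union is a null set for $dt$. By (\ref{ec: measures}) it is a null set for almost every $\delta\mu_y$. The only torsion coset of dimension $r$ is $T$. Hence $\delta\mu_y$ is a constant multiple of $\delta\,dt$ for almost every $y$. Then (\ref{ec: measures}) shows that $\delta_0$ is constant. As $\delta_0(1)=0$ whenever there is a root, $H^\circ$ has no roots.
\end{proof}

\section{A Jordan type theorem for involutive braidings}

We can now prove the main result. We then apply it to symmetries and to connected braided bialgebras.

\begin{theorem}\label{te: main}
Let $G$ be an affine algebraic group and let $F$ be a reduced classical fibre functor on $\Rep G$. Then the identity component of the support of $F$ is a torus.

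In particular, this holds for every twist of $G$ whose $R$-matrix is diagonalizable.
\end{theorem}

\begin{proof}
Let $H$ be the support. By Proposition \ref{pr: reductive}, $H$ is reductive and $\dim F_H(X)_e=\dim X^H$ for all $X\in\Rep H$. We conclude by Theorem \ref{te: density}.
\end{proof}

\begin{corollary}\label{co: symmetry}
Let $(V,\mathfrak c)$ be a reduced symmetry of classical type and dimension $n$. There are a closed subgroup $H\subseteq\GL_n$, whose identity component is a torus, and a classical fibre functor on $\Rep H$ which sends $\C^n$ to $V$ and the flip to $\mathfrak c$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{te: main} to the functor of \ref{nn: symmetry}.
\end{proof}

If $F$ is a fibre functor on $\Rep H$ and $\mathfrak g$ is a Lie algebra in $\Rep H$, then $F(U(\mathfrak g))$ is a connected braided bialgebra. Here $F$ is extended to direct limits. We recall from \cite{AMS} that a connected braided bialgebra $A$ is infinitesimally $1$-cocommutative if $\mathfrak c^{1,1}\Delta^{1,1}=\Delta^{1,1}$ holds in the graded associated to its coradical filtration. Its infinitesimal braiding is then a symmetry \cite[Theorem 5.5]{AMS}.

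\begin{corollary}\label{co: MM}
Let $A$ be a connected braided bialgebra which is infinitesimally $1$-cocommutative. Assume that its infinitesimal braiding is a reduced symmetry of classical type. Then there are
\begin{itemize}
\item a finite dimensional Lie algebra $\mathfrak g$,
\item a closed subgroup $H\subseteq\mathrm{Aut}(\mathfrak g)$ whose identity component is a torus, and
\item a classical fibre functor $F$ on $\Rep H$,
\end{itemize}
such that $A\simeq F(U(\mathfrak g))$ as braided bialgebras.
\end{corollary}

\begin{proof}
Let $(P,\mathfrak c)$ be the braided space of primitive elements of $A$, and let $\mathfrak b=\nabla(\mathfrak c-\Id):P\otimes P\to P$. By \cite[Remark 5.6]{AMS}, which relies on \cite{Kh}, $A$ is the quotient of $T(P)$ by the relations $\mathfrak c(z)-z-\mathfrak b(z)$, for $z\in P\otimes P$. Moreover, by \cite[Proposition 2.4 and Theorem 4.2]{AMS},
\begin{gather}
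\mathfrak{cb}_1=\mathfrak b_2\mathfrak c_1\mathfrak c_2,\qquad\mathfrak{cb}_2=\mathfrak b_1\mathfrak c_2\mathfrak c_1,\label{ec: bracket}\\
\mathfrak{bc}=-\mathfrak b,\qquad\mathfrak{bb}_1(\Id-\mathfrak c_2+\mathfrak c_2\mathfrak c_1)=0.\label{ec: Jacobi}
\end{gather}

Let $H\subseteq\GL_n$ be the support of the functor attached to $(P,\mathfrak c)$, and let $F$ be the induced functor on $\Rep H$. By Theorem \ref{te: main}, $H^\circ$ is a torus. Relations (\ref{ec: bracket}) say that $\mathfrak b$ commutes with the elements of $\mathcal U$ that come from $Z=\C^n$. By (\ref{ec: inverse}) it commutes with those that come from the dual module. These elements generate $\mathcal U$, so $\mathfrak b$ is $\mathcal U$-linear.

By Proposition \ref{pr: support}, $-\mathfrak b$ is the image under $F$ of an $H$-linear bracket on $\mathfrak g=\C^n$. Since $F$ is faithful, (\ref{ec: Jacobi}) shows that this is a Lie bracket. Finally $F$ is exact and monoidal, so it carries the usual presentation of $U(\mathfrak g)$ to the above presentation of $A$.
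\end{proof}

\begin{remark}\label{re: open}
We do not know whether the support of an arbitrary twist can be a reductive group with non-abelian identity component. By Theorem \ref{te: main}, the $R$-matrix of such a twist would have a non-trivial Jordan block with eigenvalue $1$. The assumption that $F$ is reduced enters our argument only through Proposition \ref{pr: reductive}. Theorems \ref{te: unipotent} and \ref{te: density} hold without it.
\end{remark}

\begin{thebibliography}{AMS}

\bibitem[AMS]{AMS} A. Ardizzoni, C. Menini, D. \c{S}tefan, \emph{A Milnor-Moore type theorem for braided bialgebras}, arXiv:math/0604181.

\bibitem[BFN]{BFN} D. Ben-Zvi, J. Francis, D. Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem[BN]{BN} D. Ben-Zvi, D. Nadler, \emph{Secondary traces}, preprint, 2013.

\bibitem[BR]{BR} V. M. Buchstaber, E. G. Rees, \emph{The Gelfand map and symmetric products}, Selecta Math. \textbf{8} (2002), 523--535.

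\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 111--195.

\bibitem[DM]{DM} P. Deligne, J. Milne, \emph{Tannakian categories}, Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{On constant quasiclassical solutions of the quantum Yang-Baxter equation}, Soviet Math. Dokl. \textbf{28} (1983), 667--671.

\bibitem[EG1]{EG1} P. Etingof, S. Gelaki, \emph{On cotriangular Hopf algebras}, Amer. J. Math. \textbf{123} (2001), 699--713.

\bibitem[EG2]{EG2} P. Etingof, S. Gelaki, \emph{Quasisymmetric and unipotent tensor categories}, arXiv:0708.1487.

\bibitem[Ge1]{Ge1} S. Gelaki, \emph{Twisting of affine algebraic groups, I}, Int. Math. Res. Not. (2015).

\bibitem[Ge2]{Ge2} S. Gelaki, \emph{Hopf $2$-cocycles for certain affine algebraic reductive groups}, arXiv:2607.18599.

\bibitem[Ge3]{Ge3} S. Gelaki, \emph{Twisting of affine algebraic groups, III}, arXiv:2610.29948.

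\bibitem[Gu]{Gu} D. I. Gurevich, \emph{Algebraic aspects of the quantum Yang-Baxter equation}, Leningrad Math. J. \textbf{2} (1991), 801--828.

\bibitem[Ha]{Ha} Phung Ho Hai, \emph{On matrix quantum groups of type $A_n$}, Internat. J. Math. \textbf{11} (2000), 1115--1146.

\bibitem[Kh]{Kh} V. K. Kharchenko, \emph{Connected braided Hopf algebras}, J. Algebra \textbf{307} (2007), 24--48.

\bibitem[La]{La} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem[MM]{MM} J. W. Milnor, J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Mo]{Mo} M. V. Movshev, \emph{Twisting in group algebras of finite groups}, Funct. Anal. Appl. \textbf{27} (1993), 240--244.

\bibitem[NY]{NY} S. Neshveyev, M. Yamashita, \emph{Classification of non-Kac compact quantum groups of $\mathrm{SU}(n)$ type}, arXiv:1405.6574.

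\bibitem[Oh]{Oh} C. Ohn, \emph{Quantum $\mathrm{SL}(3,\mathbb C)$'s with classical representation theory}, J. Algebra \textbf{213} (1999), 721--756.

\bibitem[Sp]{Sp} F. Spitzer, \emph{Principles of random walk}, 2nd ed., Springer, 1976.

\bibitem[Ta]{Ta} R. Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math. J. \textbf{63} (1991), 281--332.

\bibitem[Wa]{Wa} A. Wassermann, \emph{Ergodic actions of compact groups on operator algebras II}, Canad. J. Math. \textbf{40} (1988), 1482--1527; \emph{III}, Invent. Math. \textbf{93} (1988), 309--354; \emph{Coactions and Yang-Baxter equations for ergodic actions and subfactors}, London Math. Soc. Lecture Note Ser. \textbf{136} (1988), 203--236.

\end{thebibliography}

\end{document}
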